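\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Free products of arbitrary algebras]{Simple representations of free products of arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

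\begin{abstract}
Let $\K$ be a field with more than two elements and let $A$ be the free product of arbitrary associative $\K$-algebras $A_1,\dots,A_m$. Given an $n$-dimensional $A_i$-module $V_i$ for each $i$, we determine exactly when some absolutely simple $A$-module restricts to all the $V_i$. Apart from one classical exception, the only obstructions are an inequality on the socles of the $V_i$ and an inequality on their tops. This removes both semisimplicity of the factors and algebraic closedness of the field from a theorem of Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu. The remaining hypothesis on $\K$ is necessary: over $\F_2$ the criterion fails in every dimension $n\ge2$. We apply the result to free products of arbitrary groups in any characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be a field and let $A_1,\dots,A_m$ be associative unital $\K$-algebras, not necessarily semisimple or finite dimensional. This paper concerns the finite dimensional simple modules over the free product
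$$A:=A_1*A_2*\cdots*A_m.$$
An $n$-dimensional $A$-module is obtained by choosing an $n$-dimensional $A_i$-module $V_i$ for each $i$ and identifying the underlying vector spaces. We ask when this can be done so that the result is absolutely simple. Equivalently, we ask when $m$ given subalgebras of $\Mat_n(\K)$ have conjugates that generate $\Mat_n(\K)$.

\medskip

For semisimple factors over an algebraically closed field, the answer is the main theorem of Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu \cite[Theorem 5.1]{BDGPWX}. It is proved using stable representations of a quiver, and it extends the case of two finite cyclic groups treated by Adriaenssens and Le Bruyn \cite{AL}. Related work on amalgamated products \cite{AL2} and on counting representations over finite fields \cite{Ko} also starts from split semisimple factors. Another case follows from a theorem of Gerhardt \cite[Theorem 1.1]{Ge}; see also \cite{BGG}. He works over an algebraically closed field that is not algebraic over a finite field. For $n\ge3$, he shows that noncentral elements $x_1,\dots,x_m$ of $\mathrm{SL}_n(\K)$ have conjugates generating a Zariski-dense subgroup, unless the dimensions of their largest eigenspaces add up to more than $(m-1)n$, or $m=2$ and both have quadratic minimal polynomials. We know of no earlier criterion for general factors.

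\medskip

We answer the question for all algebras and all fields other than $\F_2$. For a module $V$, put
$$s(V)=\max_L\frac{\dim\Hom(L,V)}{\dim L},\qquad t(V)=\max_L\frac{\dim\Hom(V,L)}{\dim L},$$
where $L$ runs over the finite dimensional simple modules and dimensions are over $\K$. Suppose that at least two of the $A_i$ do not act by scalars, since otherwise the question is trivial. Our main theorem says that an absolutely simple $A$-module with restrictions $V_i$ exists if and only if
\begin{equation}\label{eq:main}
\sum_{i=1}^m s(V_i)\le(m-1)n\qquad\text{and}\qquad\sum_{i=1}^m t(V_i)\le(m-1)n,
\end{equation}
with one exception: none exists if $n>2$, two factors act through $2$-dimensional algebras, and the others act by scalars. See Theorem \ref{thm:main}.

\medskip

The two inequalities coincide in the cases mentioned above, but in general neither implies the other (Example \ref{ex:two}). The theorem cannot be reduced to the case of single matrices by choosing one element from each factor (Example \ref{ex:heis}). Over $\F_2$ it is false for every $n\ge2$, even for split semisimple factors (Example \ref{ex:F2}). We do not classify the failures over that field.

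\medskip

The proof is a direct construction and uses neither \cite{BDGPWX} nor \cite{Ge}. We first identify subspaces of the $V_i$ with a common space $P$, in such a way that the image of $A$ contains $\End_\K(P)$ however the identification is completed. We then enlarge $P$ by one or two dimensions at a time, keeping a relative form of \eqref{eq:main}. Two familiar ideas lie behind this. Certifying simplicity by an element of small rank together with generating vectors and linear forms is the principle of Norton's irreducibility test; see \cite{HR}. Choosing vectors and forms in pairs, with a double step when a pairing vanishes, is modelled on the look-ahead Lanczos algorithm \cite{PTL}. The construction occupies Sections \ref{sec:split} and \ref{sec:glue}. Over a finite field, factors acting through field extensions of odd degree need a separate argument, given in Section \ref{sec:fields}.

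\medskip

We end by counting parameters and by specializing to free products of groups.

\section{Some module theory}

Modules are finite dimensional left modules. For a module $V$ we let $B\subseteq\End_\K(V)$ be the image of the algebra acting on it, and we call $V$ \emph{scalar} if $B=\K\cdot1$. The zero module counts as scalar. For a subspace $Q$ of $V$, we write $Q^\circ$ for the largest submodule contained in $Q$. The word ``dually'' refers to the $B^{\rm op}$-module $V^*$. We put $a_+=\max(a,0)$.

\subsection{The numbers $s$ and $t$}
Write the top of $V$ as $\bigoplus_LL^{d_L}$, and let $w_L$ be the dimension of the simple module $L$ over the division algebra $\End(L)$. Then
$$t(V)=\max_Ld_L/w_L,\qquad s(V)=t(V^*).$$
If $V\neq0$ then $0<t(V)\le\dim V$, and $t(V)=\dim V$ if $V$ is scalar. The same holds for $s$. Passing to a quotient does not increase $t$, and passing to a submodule does not increase $s$.

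\begin{lemma}\label{lem:ext}
We have $t(V\otimes\Kb)\le t(V)$ and $s(V\otimes\Kb)\le s(V)$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $V^N$ can be generated by $r$ elements if and only if $Nd_L\le rw_L$ for all $L$, that is, $t(V)\le r/N$. Generators remain generators after extension of scalars. This gives the first inequality, and the second is dual.
\end{proof}

\subsection{Two obstructions}
From now on $V_i$ is an $A_i$-module of dimension $n$ for $1\le i\le m$, and $B_i$ is the image of $A_i$ in $\End_\K(V_i)$.

\begin{definition}
A \emph{gluing} of $(V_i)$ is an $A$-module whose restriction to $A_i$ is isomorphic to $V_i$ for every $i$. The family $(V_i)$ is \emph{exceptional} if $n>2$, two of the $B_i$ have dimension $2$, and all the others have dimension $1$.
\end{definition}

By Burnside's theorem, a gluing $M$ is absolutely simple exactly when $A$ maps onto $\End_\K(M)$. This is also equivalent to $M$ being simple with $\End_A(M)=\K$. The second part of the next result is classical.

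\begin{proposition}\label{prop:nec}
Suppose that at least two of the $V_i$ are not scalar.
\begin{enumerate}
\item If there is a simple gluing, then \eqref{eq:main} holds.
\item An exceptional family has no absolutely simple gluing.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M$ be a simple gluing and suppose that $\sum_i(n-s(V_i))<n$. Let $L_i$ attain the maximum defining $s(V_i)$. If $\dim L_i\ge2$ then $s(V_i)\le n/2$, because $L_i$ is cyclic. So this happens for at most one $i$. Take an $A$-module $X$, of some dimension $N>0$, whose restriction to each $A_i$ is a direct sum of copies of $L_i$. The subspace $\Hom_{A_i}(X,M)$ has codimension $N(n-s(V_i))$ in the $Nn$-dimensional space $\Hom_\K(X,M)$. Hence these subspaces have nonzero intersection, and $M$ is a quotient of $X$. Then all but at most one of the $V_i$ are scalar, a contradiction. The inequality for $t$ is dual.

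(2) Suppose that $x^2=ax+a'$ and $y^2=by+b'$ with $a,a',b,b'\in\K$. Then $c=xy+yx-bx-ay$ commutes with $x$ and $y$. If $x,y$ generate $\Mat_n(\K)$, then $c$ is a scalar. So $1,x,y,xy$ span $\Mat_n(\K)$ and $n\le2$.
\end{proof}

\section{Splittings}\label{sec:split}

In Sections \ref{sec:split}--\ref{sec:fields}, the field $\K$ is either algebraically closed or finite with at least three elements. In this section we study a single module $V$.

\subsection{Full vectors}
Let $W$ be a submodule of $V$, let $\bar V=\bigoplus L^{d_L}$ be the top of $V/W$, and write $\bar v$ for the image in $\bar V$ of $v\in V$. We call $v$ \emph{full modulo $W$} if every $L$ has multiplicity $\min(d_L,w_L)$ in $B\bar v$. Dually, a form $\phi\in V^*$ is \emph{full on} a submodule $Z$ if it is full modulo $Z^\perp$. For such $v$ and $\phi$ we have
\begin{equation}\label{eq:drop}
t\big(V/(W+Bv)\big)=(t(V/W)-1)_+,\qquad s\big((Z\cap\ker\phi)^\circ\big)=(s(Z)-1)_+.
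\end{equation}

Let $R\subseteq B$ be a subalgebra which is a field (possibly $\K$) or has dimension $2$. A pair $(v,\phi)\in V\times V^*$ is \emph{$R$-regular} if the bilinear form $(r,r')\mapsto\phi(rr'v)$ on $R$ is nondegenerate. Explicitly, this means that
\begin{itemize}
\item $\phi(Rv)\neq0$, if $R$ is a field;
\item $\phi(xv)\ne0$, if $R=\K\oplus\K x$ with $x^2=0$;
\item $\phi(ev)\neq0$ and $\phi((1-e)v)\neq0$, if $R=\K\oplus\K e$ with $e^2=e$.
\end{itemize}
Regular pairs exist because $R$ acts faithfully. In the third case we call a vector \emph{pure} if it lies in $eV$ or in $(1-e)V$. In the other cases all vectors are pure. Every submodule is spanned by pure vectors. If $(v,\phi)$ is $R$-regular and $u$ is pure, then $(v+\lambda u,\phi)$ fails to be $R$-regular for at most one $\lambda\in\K$. Since $|\K|\ge3$,
\begin{equation}\label{eq:move}
(v+\lambda u,\phi)\text{ is $R$-regular for some }\lambda\neq0.
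\end{equation}

\begin{lemma}\label{lem:full}
Let $(v,\phi)$ be $R$-regular and let $W,Z$ be submodules. There is a vector $v'$, full modulo $W$, such that $(v',\phi)$ is $R$-regular. Dually, there is a form $\phi'$, full on $Z$, such that $(v,\phi')$ is $R$-regular.
\end{lemma}

\begin{proof}
The component of $\bar v$ in $L^{d_L}$ is a list of $d_L$ vectors of $L$. The multiplicity of $L$ in $B\bar v$ is the dimension of their span over $\End(L)$. If $v$ is not full, then for some $L$ this span is not all of $L$ and some vector of the list, say the $j$-th, lies in the span of the others. Choose a pure vector of $L$ outside the span, place it in the $j$-th copy of $L$, and lift it to a pure vector $u\in V$. For every $\lambda\neq0$, the module $B(\bar v+\lambda\bar u)$ is longer than $B\bar v$. Choose $\lambda$ by \eqref{eq:move} and repeat.
\end{proof}

\begin{lemma}\label{lem:orth}
If $V$ is not scalar, there are a vector $v$ full modulo $0$, a form $\phi$ full on $V$, and $y\in B$, such that $\phi(v)=0$ and $\phi(yv)\ne0$.
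\end{lemma}

\begin{proof}
The algebra generated by a nonscalar element is a field, or contains a nontrivial idempotent, or contains a nonzero element of square zero. So there is a subalgebra $R\neq\K$ as above. By Lemma \ref{lem:full} there is an $R$-regular pair $(v_0,\phi)$ with both members full. Choose $0\neq r\in R$ with $\phi(rv_0)=0$. By regularity, $\phi(yrv_0)\ne0$ for some $y\in R$. A nonunit of $R$ spans an ideal, so $r$ is a unit. Hence $v=rv_0$ is full.
\end{proof}

\begin{lemma}\label{lem:Y}
For every submodule $W$ and every $v\in V$, there is a submodule $Y$ such that $V=Bv+Y$ and
$$t\big(V/(W+B(v+u))\big)\le t\big(V/(W+Bv)\big)\quad\text{for all }u\in Y.$$
\end{lemma}

\begin{proof}
Let $Y$ be the preimage of a module complement of $B\bar v$ in $\bar V$. For $u\in Y$, the module $B(\bar v+\bar u)$ projects onto $B\bar v$, so it contains each simple module at least as often.
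\end{proof}

\subsection{Three properties of splittings}
For the rest of this section, $\dim R\le2$.

\begin{definition}
A \emph{splitting} of $V$ is a pair of subspaces $(P,Q)$ with $V=P\oplus Q$. We write $p$ for the projection onto $P$ along $Q$, and identify $\End_\K(P)$ with $p\End_\K(V)p$. We call $P$ \emph{reduced} if it is not a submodule or $V/P$ is scalar. Dually, $Q$ is \emph{reduced} if it is not a submodule or is scalar.

An \emph{$R$-splitting of rank $k$} is a splitting into $R$-submodules with $P\cong R^k$. It is \emph{efficient} if
$$t(V/BP)\le(t(V)-k)_+\qquad\text{and}\qquad s(Q^\circ)\le(s(V)-k)_+.$$
It is \emph{rich} if $k\ge2$ and $pBp\not\subseteq Rp$.
\end{definition}

Since $R^*\cong R$, the notions of $R$-splitting, efficiency and richness are preserved on passing to the splitting $(Q^\perp,P^\perp)$ of $V^*$.

\begin{lemma}\label{lem:eff}
If $V$ has an $R$-splitting of rank $k$, then it has an efficient one.
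\end{lemma}

\begin{proof}
Start from $(0,V)$, and suppose that $(P,Q)$ is efficient of rank $j<k$. By the Krull--Schmidt theorem, $Q$ has a direct summand isomorphic to $R$. So there is an $R$-regular pair $(v,\phi)$ with $v\in Q$ and $\phi(P)=0$. Use Lemma \ref{lem:full} to make $v$ full modulo $BP$, and replace it by $(1-p)v$. This last change affects neither fullness nor regularity. Dually, make $\phi$ full on $Q^\circ$ and replace it by $\phi(1-p)$. By \eqref{eq:drop}, the $R$-splitting $(P\oplus Rv,\ \{u\in Q:\phi(Ru)=0\})$ is efficient of rank $j+1$.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $k\ge2$.
\begin{enumerate}
\item An $R$-splitting of rank $k$ is rich if and only if some member $v$ of some $R$-basis of $P$ satisfies $Bv\not\subseteq Rv+Q$. We call such a $v$ a \emph{witness}.
\item If $B\neq R$ and $V$ has an $R$-splitting of rank $k$, then it has one that is efficient and rich.
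\end{enumerate}
\end{lemma}

\begin{proof}
(1) A splitting with a witness is clearly rich. Suppose there is no witness. Let $z\in pBp$, let $v_1,\dots,v_k$ be an $R$-basis of $P$, and write $zv_j=r_jv_j$. As $R$ is spanned by units, $z(Rv_l)\subseteq Rv_l$. For $j\ne l$ and $r\in R$, the condition $z(v_j+rv_l)\in R(v_j+rv_l)$ now gives $z(rv_l)=r_jrv_l$. So all $r_j$ are equal and $z=r_1p$.

(2) Take an efficient $R$-splitting $(P,Q)$ and suppose it is not rich. Then $B=R\oplus I$, where $I=\{b\in B:pbp=0\}\neq0$. We shall use the following exchange.

\emph{Let $P=Rv\oplus P'$ with both summands free and nonzero, and let $H\neq V$ be a subspace containing $Bv$. Then there is $v'\notin H$ such that $(Rv'\oplus P',Q)$ is an efficient $R$-splitting.}

To see this, take $Y$ from Lemma \ref{lem:Y} for $W=BP'$, and a pure vector $u\in Y\setminus H$. Choose $\phi$ vanishing on $P'+Q$ with $(v,\phi)$ regular, and let $v'=v+\lambda u$ be given by \eqref{eq:move}. Regularity shows that $Rv'$ is a free complement of $P'+Q$, and Lemma \ref{lem:Y} gives efficiency. Note that if the new splitting is not rich, then it has the same $I$ as the old one, since both equal $\{b:bP'\subseteq Q\}$.

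Suppose first that $pI\neq0$. As $k\ge2$, we can write $P=Rv\oplus P'$ with $pIV\not\subseteq Rv$. Then $H=\{u:Iu\subseteq Rv+Q\}$ is a proper subspace, and it contains $Bv$ because $Bv\subseteq Rv+Q$. The exchange gives $v'$ with $Iv'\not\subseteq Q$, so the new splitting is rich. The case $Ip\neq0$ is dual. Finally, if $Ip=0$, then $H=\{u:Iu=0\}$ is a proper subspace containing $BP=P$. The exchange gives a splitting which is rich or has $Ip\neq0$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $(P,Q)$ be a splitting and $P'\subsetneq P$ a subspace. There is a splitting $(\tilde P,Q)$ such that $\tilde P$ is reduced, $P'\subseteq\tilde P$, and $t(V/B\tilde P)\le t(V/BP)$. Dually, given $Q'\supsetneq Q$, there is a splitting $(P,\tilde Q)$ such that $\tilde Q$ is reduced, $\tilde Q\subseteq Q'$, and $s(\tilde Q^\circ)\le s(Q^\circ)$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a submodule, that $V/P$ is not scalar, and that $P=P'\oplus\K v$. Take $Y$ from Lemma \ref{lem:Y} for $W=BP'$. Since $Y$ maps onto $V/P$, there is $u\in Y$ such that $P+\K u$ is not a submodule. The space $\tilde P=P'+\K(v+\lambda u)$ is a complement of $Q$ for all but at most one $\lambda$, and so for some $\lambda\ne0$. It is not a submodule, because $P+\tilde P=P+\K u$ is not.
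\end{proof}

\begin{lemma}\label{lem:Rreduce}
Let $(P,Q)$ be an efficient $R$-splitting of rank $k\ge1$ such that $R$ acts on $Q$ by scalars. Then there is such a splitting in which $P$ and $Q$ are both reduced. It can be chosen rich if the given one is rich.
\end{lemma}

\begin{proof}
We may assume that $Q\neq0$. Then $R=\K\oplus J$, where $J$ is the annihilator of $Q$, and $JV$ has codimension $k$ in $P$. Apply Lemma \ref{lem:reduce} with $P'=JV$, or in the rich case with $P'=JV+\K v$ for a witness $v$. The resulting $\tilde P$ contains $JV$, so it is an $R$-submodule, isomorphic to $V/Q\cong R^k$. The new splitting is efficient, and in the rich case $v$ is still a witness. Now argue dually, which changes only $Q$.
\end{proof}

\section{Partial gluings}\label{sec:glue}

A \emph{partial gluing of size $r$} consists of splittings $(P_i,Q_i)$ of the $V_i$, together with linear identifications of all the $P_i$ with one $r$-dimensional space $P$. A \emph{completion} is a gluing $M=P\oplus Q$ obtained by also identifying all the $Q_i$ with one space $Q$. We write $C$ for the image of $A$ in $\End_\K(M)$.

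\begin{definition}
A partial gluing of size $r\ge1$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] In every completion, $\End_\K(P)\subseteq C$.
\item[(A2)] Both $\sum_it(V_i/B_iP_i)$ and $\sum_is(Q_i^\circ)$ are at most $(m-1)(n-r)$.
\item[(A3)] If $r<n$, then some $P_i$ is not a submodule and some $Q_j$ is not a submodule.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:book}
Consider a partial gluing of size $r$.
\begin{enumerate}
\item If $t(V_i/B_iP_i)\le(\tau_i)_+$ for real numbers $\tau_i$ with $\sum\tau_i\le(m-1)(n-r)$, then the first bound in {\rm(A2)} holds. The dual statement holds for the second.
\item If {\rm(A2)} holds, all but at most one of the $P_i$ are reduced, and all but at most one of the $Q_i$ are reduced, then {\rm(A3)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every term $t(V_i/B_iP_i)$ is at most $n-r$, so the bound holds if one term is zero. Otherwise the $i$-th term is at most $\tau_i$ for all $i$.

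(2) If $r<n$ and all $P_i$ are submodules, then $m-1$ of these terms equal $n-r$ and the remaining one is positive. This contradicts (A2). The argument for the $Q_i$ is dual.
\end{proof}

\subsection{Enlarging a partial gluing}

\begin{proposition}\label{prop:grow}
If there is an admissible partial gluing, then there is an absolutely simple gluing.
\end{proposition}

\begin{proof}
For size $n$ this is (A1). So it suffices to enlarge an admissible partial gluing of size $r<n$. We shall construct splittings $(P_i^+,Q_i^+)$ with $P_i\subseteq P_i^+$ and $Q_i^+\subseteq Q_i$. Putting $N_i=P_i^+\cap Q_i$, we have $P_i^+=P_i\oplus N_i$ and $Q_i=N_i\oplus Q_i^+$. Identifying the $N_i$ with each other gives a new partial gluing, all of whose completions are completions of the old one.

In such a completion, $C$ contains $C\End_\K(P)C$. This is the space of all endomorphisms that have image in $CP$ and vanish on the largest $A$-submodule $Q^\circ$ contained in $Q$. So (A1) for the new partial gluing will follow from
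\begin{equation}\label{eq:link}
P^+\subseteq CP\qquad\text{and}\qquad Q^\circ\subseteq Q^+.
\end{equation}

By (A3) there are indices $a,b$, a nonzero vector $v_a\in B_aP_a\cap Q_a$, and a nonzero form $\phi_b\in V_b^*$ vanishing on $P_b+Q_b^\circ$. Below, a \emph{full vector} of $V_i$ means a vector of $Q_i$ that is full modulo $B_iP_i$. A \emph{full form} means a form that vanishes on $P_i$ and is full on $Q_i^\circ$. They are obtained from Lemma \ref{lem:full} with $R=\K$, followed by projection as in the proof of Lemma \ref{lem:eff}.

\medskip

\emph{Case 1: the choice can be made with $a\neq b$, or with $a=b$ and $\phi_a(v_a)\neq0$.} Choose full vectors $v_i$ for $i\ne a$ and full forms $\phi_i$ for $i\ne b$, so that $\phi_i(v_i)\neq0$ for all $i$. Put
$$P_i^+=P_i+\K v_i,\qquad Q_i^+=Q_i\cap\ker\phi_i.$$
Condition (A2) for size $r+1$ follows from \eqref{eq:drop} and Lemma \ref{lem:book}(1). By Lemma \ref{lem:reduce}, we can make $P_i^+$ reduced for $i\ne a$ and $Q_i^+$ reduced for $i\neq b$, keeping (A2) and the inclusions $P_i\subseteq P_i^+$ and $Q_i^+\subseteq Q_i$. Then (A3) holds by Lemma \ref{lem:book}(2). The spaces $P_a^+\subseteq B_aP_a$ and $Q_b^+\supseteq Q_b^\circ$ have not been changed. So \eqref{eq:link} holds for any identification of the lines $N_i$.

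\medskip

\emph{Case 2: no such choice exists.} Then $a=b$ and $\phi_a(v_a)=0$, and $P_i,Q_i$ are submodules for all $i\neq a$. Moreover $B_aP_a\neq V_a$, since otherwise $v_a$ could be any nonzero vector of $Q_a$. By (A2), there is an index $c\neq a$ such that $Q_c\cong V_c/P_c$ is not scalar. In particular $n-r\ge2$.

Lemma \ref{lem:orth}, applied to $Q_c$, gives a full vector $v_c$, a full form $\phi_c$ and $y\in B_c$ with $\phi_c(v_c)=0$ and $\phi_c(yv_c)\ne0$. In $V_a$, choose a full vector $v'$ and a full form $\phi'$ with $\phi_a(v')\neq0$ and $\phi'(v_a)\neq0$. Put
\begin{align*}
P_a^+&=P_a+\K v_a+\K v', & Q_a^+&=Q_a\cap\ker\phi_a\cap\ker\phi',\\
P_c^+&=P_c+\K v_c+\K yv_c, & Q_c^+&=Q_c\cap\ker\phi_c\cap\ker(\phi_cy).
\end{align*}
These are splittings, because both $2\times2$ pairing matrices have a zero first diagonal entry and nonzero off-diagonal entries. For $i\neq a,c$, take an efficient $\K$-splitting $(N_i,Q_i^+)$ of the module $Q_i$ of rank $2$, and put $P_i^+=P_i\oplus N_i$. Since $1+1+2(m-2)=2(m-1)$, condition (A2) for size $r+2$ follows from \eqref{eq:drop} and Lemma \ref{lem:book}(1).

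Use Lemma \ref{lem:reduce} as before to make $P_i^+$ and $Q_i^+$ reduced for all $i\ne c$. For $i=a$, keep the stronger inclusions $P_a+\K v_a\subseteq P_a^+$ and $Q_a^+\subseteq Q_a\cap\ker\phi_a$. Then (A3) holds. Identify the planes $N_i$ so that $v_a$ and $v_c$ become the same vector $v$.

In any completion, $v\in B_aP$ and $P^+=P+\K v+\K yv$, so $P^+\subseteq CP$. Also
$$Q\cap\ker\phi_a=\K v\oplus Q^+=Q\cap\ker\phi_c.$$
The $A$-submodule $Q^\circ$ is killed by $\phi_a$, hence by $\phi_c$, hence by $\phi_cy$. So $Q^\circ\subseteq Q^+$, and \eqref{eq:link} holds.
\end{proof}

\subsection{Starting from two quadratic elements}

\begin{lemma}\label{lem:model}
Let $\mu_1,\mu_2$ be monic quadratic polynomials over $\K$, and let $D=\K[\eps]/(\eps^k)$ with $k\ge1$. There are two matrices in $\Mat_2(D)$ with characteristic polynomials $\mu_1,\mu_2$ that generate $\Mat_2(D)$ as a $\K$-algebra.
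\end{lemma}

\begin{proof}
We first find nonscalar $X_1,X_2\in\Mat_2(\K)$ with these characteristic polynomials and no common eigenline over $\Kb$. If both $\mu_i$ split, this is possible because each matrix has at most two eigenlines, and $\GL_2(\K)$ is doubly transitive on the lines of $\K^2$, of which there are at least four. If exactly one splits, any choice works. If neither splits, then $\K=\F_q$. A common eigenline and its Galois conjugate would force $X_2\in\K[X_1]$, which excludes only two of the $q^2-q$ choices for $X_2$. By Burnside's theorem, $X_1$ and $X_2$ generate $\Mat_2(\K)$.

Choose $\xi\in\Mat_2(\K)$ with $\gamma:=\tr(\xi[X_2,X_1])\neq0$, and put $X_2'=(1+\eps\xi)X_2(1+\eps\xi)^{-1}$. Then $\tr(X_1X_2')\equiv\tr(X_1X_2)+\gamma\eps$ modulo $\eps^2$, so this trace generates $D$. The identity
$$X_1X_2'+X_2'X_1-\tr(X_1)X_2'-\tr(X_2)X_1=\big(\tr(X_1X_2')-\tr(X_1)\tr(X_2)\big)\cdot1$$
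shows that the $\K$-algebra generated by $X_1,X_2'$ contains $D$. By Nakayama's lemma it is $\Mat_2(D)$.
\end{proof}

\begin{proposition}\label{prop:quad}
Suppose that \eqref{eq:main} holds, that $(V_i)$ is not exceptional, and that $B_1$ and $B_2$ contain $2$-dimensional subalgebras $R_1=\K[x]$ and $R_2=\K[y]$. Then there is an absolutely simple gluing.
\end{proposition}

\begin{proof}
For $i=1,2$, the $R_i$-module $V_i$ is the direct sum of a free module of rank $k_i\ge1$ and a scalar module. We may assume that $k:=k_1\le k_2$. Put $R_i=\K$ for $i\ge3$. By Lemma \ref{lem:eff}, choose efficient $R_i$-splittings $(P_i,Q_i)$ with $\dim P_i=2k$. If $k\ge2$, then $n>2$, so $B_c\ne R_c$ for some index $c$. In that case we choose the $c$-th splitting rich, by Lemma \ref{lem:rich}.

For $i\neq2$, the algebra $R_i$ acts on $Q_i$ by scalars. So by Lemma \ref{lem:Rreduce} we may assume that $P_i$ and $Q_i$ are reduced for $i\ne2$. The ranks of the splittings add up to $2k(m-1)$. Hence (A2) and (A3) follow from \eqref{eq:main} and Lemma \ref{lem:book}. By Proposition \ref{prop:grow}, it remains to identify the $P_i$ so that (A1) holds.

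Let $P=D^2$. Let $x,y$ act on $P$ by the matrices of Lemma \ref{lem:model}, where $\mu_1,\mu_2$ are the minimal polynomials of $x,y$. These matrices are nonscalar modulo $\eps$, so each $\eps^jP/\eps^{j+1}P$ is free over every $R_i$. Thus, for each $i$, the space $P$ has an ordered $R_i$-basis in which every $\eps^jP$ is spanned by an initial segment. Identify $P_i$ with $P$ by matching an ordered $R_i$-basis of $P_i$ with this one. If $k\ge2$, we choose the basis of $P_c$ as follows. Its first member is a witness $v$, so that $zv\notin R_cv$ for some $z\in pB_cp$. We order the other members so that the last coordinate of $zv$ is nonzero. After the identification,
\begin{equation}\label{eq:z}
z(\eps^{k-1}P)\not\subseteq\eps P.
\end{equation}

Consider any completion. Both $P$ and $Q$ are stable under $x$ and $y$. The commutator $[x,y]$ vanishes on $Q$, where $x$ is scalar. On $P$ it is nonzero modulo $\eps$, so it generates the unit ideal of $\Mat_2(D)$. Therefore $C$ contains the subalgebra $\Mat_2(D)$ of $\End_\K(P)$. In particular $p\in C$, and (A1) holds if $k=1$. If $k\geq2$, then the algebra $pCp\subseteq C$ contains $\Mat_2(D)$ and $z$. The only $\Mat_2(D)$-stable subspaces of $P\otimes\Kb$ are the $\eps^jP\otimes\Kb$. By \eqref{eq:z}, no proper nonzero one is stable under $z$. So $pCp=\End_\K(P)$ by Burnside's theorem.
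\end{proof}

\section{Factors acting through fields}\label{sec:fields}

In this section $\K=\F_q$ with $q\ge3$, and $m=2$. We assume that $B_1\ne\K$ and that $B_2=F=\K[y]$ is a field of odd degree $f\ge3$ over $\K$. Thus $V_2\cong F^d$, where $d=n/f=s(V_2)=t(V_2)$.

\begin{proposition}\label{prop:onefield}
If $B_1$ is not a field and \eqref{eq:main} holds, then there is an absolutely simple gluing.
\end{proposition}

\begin{proof}
By Wedderburn's theorem, $B_1$ is not a division algebra. So it contains an element $x\ne0,1$ with $x^2=\eta x$, where $\eta\in\{0,1\}$. Replacing an idempotent $x$ by $1-x$ if necessary, we may assume that $k:=\operatorname{rank}x\le n/2$. The pair $(\eta,k)$ determines $x$ up to similarity.

Suppose first that $d=1$. Glue so that the image of $x$ in $V_2=F$ is the span $U$ of $1,y,\dots,y^{k-1}$. The gluing is simple, and each of its endomorphisms is multiplication by some $g\in F$ with $gU\subseteq U$. Such a $g$ lies in $U$. If it had degree $j\ge1$ in $y$, then $gy^{k-j}$ would not lie in $U$. So $g\in\K$ and the gluing is absolutely simple. From now on $d\geq2$.

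Put $l=\min(k,d)$. Fix an $F$-basis $v_1,\dots,v_d$ of $V_2$, and let $\bv:\K^l\to V_2$ have columns $v_1,\dots,v_l$. For $H\in\GL_l(F)$, define $\Phi:V_2\to\K^l$ by its coordinates
$$\phi_\alpha\Big(\sum_\beta b_\beta v_\beta\Big)=\sum_{\beta\le l}\Tr_{F/\K}(H_{\alpha\beta}b_\beta)\qquad(b_\beta\in F).$$
The $\phi_\alpha$ are $F$-linearly independent in $V_2^*$. Put $G_j=\Phi y^j\bv\in\Mat_l(\K)$. We claim that $H$ can be chosen so that
\begin{itemize}
\item $G_0=\eta\cdot1$, and $G_1$ is invertible with irreducible characteristic polynomial $\pi$;
\item $G_1$ and $G_2$ generate $\Mat_l(\K)$, and $\eta G_2-G_1^2$ is invertible.
\end{itemize}
Take $\theta_0,\theta_1,\theta_2\in F$ with $\Tr(y^i\theta_j)=\delta_{ij}$ for $0\le i,j\le2$. Any prescribed $G_0,G_1,G_2$ are realized by $H=\sum\theta_jG_j$, provided that this matrix is invertible. There are at least three monic irreducible polynomials of degree $l$ over $\K$. So we can choose $\pi$ with neither $0$ nor $-\eta\theta_0/\theta_1$ as a root, and let $G_1$ be its companion matrix. Then $\eta\theta_0+\theta_1G_1$ is invertible. If $l=1$, take $G_2=0$. If $l\ge2$, take $G_2=\lambda G_1^2E_{12}$, where $E_{12}$ is a matrix unit. The determinant of $H$ is an affine function of $\lambda$ that is nonzero at $0$, so it is nonzero for some $\lambda\in\K^\times$. The field $\K[G_1]$ and any matrix of rank one generate $\Mat_l(\K)$, and $\eta G_2-G_1^2=G_1^2(\eta\lambda E_{12}-1)$ is invertible. This proves the claim.

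It follows that $\left(\begin{smallmatrix}G_0&G_1\\G_1&G_2\end{smallmatrix}\right)$ is invertible. Hence
$$P_2=\operatorname{im}\bv+\operatorname{im}(y\bv),\qquad Q_2=\ker\Phi\cap\ker(\Phi y)$$
is a splitting with $\dim P_2=2l$ and $t(V_2/FP_2)=s(Q_2^\circ)=d-l$. The element $x_0=\bv\Phi\in\End_\K(P_2)$ has rank $l$ and satisfies $x_0^2=\eta x_0$. Let $C_0$ be the algebra generated by $x_0$ and $y$. Since $(\bv T\Phi)y^jx_0=\bv TG_j\Phi$, the algebra $C_0$ contains $F\bv\Mat_l(\K)\Phi F$. So it contains $\End_\K(P_2)$, and it equals $\End_\K(V_2)$ if $l=d$.

\medskip

\emph{Case 1: $k\le d$.} By Lemmas \ref{lem:eff} and \ref{lem:Rreduce}, $V_1$ has an efficient $\K[x]$-splitting $(P_1,Q_1)$ of rank $k$ with both parts reduced. Necessarily $xQ_1=0$. Identify $P_1$ with $P_2$ so that $x$ corresponds to $x_0$. Then $x=x_0$ in every completion, so (A1) holds. Lemma \ref{lem:book} gives (A2) and (A3), and Proposition \ref{prop:grow} applies.

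\medskip

\emph{Case 2: $k>d$.} Put $r=k-d$, so that $2r\le\dim Q_2$. We construct $x_1\in\End_\K(Q_2)$, extended by zero on $P_2$, of rank $r$, such that $x_1^2=\eta x_1$ and all eigenvalues of $x_1y$ lie in $\K$. It has the form $x_1=\bu T\Psi$. Here $\bu$ has independent columns $u_1,\dots,u_r\in Q_2$, the rows $\psi_1,\dots,\psi_r$ of $\Psi$ are independent forms vanishing on $P_2$, and $T\in\GL_r(\K)$.

If $\eta=0$, take any such $\bu,\Psi$ with $\Psi\bu=0$, and choose $T$ by row reduction so that $T\Psi y\bu$ is upper triangular. If $\eta=1$, choose successively $u_j\in Q_2$ outside the space $P_2+\sum_{i<j}(\K u_i+\K yu_i)$, and $\psi_j$ vanishing on that space with $\psi_j(u_j)=1$. Put $T=(\Psi\bu)^{-1}$. Again $T\Psi y\bu$ is upper triangular. In both cases this matrix has the same nonzero eigenvalues as $x_1y$, so $x_1$ is as required.

The products $x_0x_1$, $x_1x_0$, $x_0yx_1$ and $x_1yx_0$ all vanish. So $x_0+x_1$ is similar to $x$, and we may glue so that $x=x_0+x_1$. For every polynomial $h$ we then have
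$$h(xy)x=\bv h(G_1)\Phi+h(x_1y)x_1.$$
As $\pi$ is irreducible of degree $d\ge2$, we can choose $h\equiv1\pmod\pi$ with $h(x_1y)=0$. Therefore $x_0\in C$, and $C\supseteq C_0=\End_\K(V_2)$.
\end{proof}

\begin{proposition}\label{prop:twofields}
If $B_1$ is a field, then there is an absolutely simple gluing.
\end{proposition}

\begin{proof}
Write $B_1=\K[x]$, of degree $f'\ge2$. Identify $V_1$ and $V_2$ with $\K^n$ independently and uniformly at random. It suffices to show that, with positive probability, the gluing is simple and $\dim\ker(x-y)=1$. Indeed, its endomorphism algebra is then a division algebra acting on a line, and so equals $\K$.

\medskip

The number of $F$-subspaces of $\K$-dimension $a$ is at most $\frac87q^{a(n-a)/f}$, because $\prod_{j\ge1}(1-q^{-fj})\ge1-\sum_{j\ge1}9^{-j}=\frac78$. The same bound holds for $B_1$, with $f'$ in place of $f$. There are at least $q^{a(n-a)}$ subspaces of dimension $a$ in all. So the expected number of submodules of dimension $a$ is at most $\frac32q^{-\kappa a(n-a)}$, where $\kappa=1-1/f-1/f'$. Only multiples $a$ of $\ell=\operatorname{lcm}(f,f')$ occur. We have $\kappa\ell^2\ge3$: if $f'=2$ then $\ell\ge6$ and $\kappa\ge\frac16$, and otherwise $\ell\ge3$ and $\kappa\geq\frac13$. Hence the probability that the gluing is not simple is at most
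$$\frac32\sum_{0<j<n/\ell}q^{-3j(n/\ell-j)}\le\frac3{q^3-1}<\frac1q.$$

Let $\nu_1$ and $\nu_2$ be the numbers of lines and planes in $\ker(x-y)$. For $v\neq0$, the vectors $xv$ and $yv$ are independent and uniform on $\K^n\setminus\K v$. So
$$\mathbb E(\nu_1)=\frac{q^n-1}{(q-1)(q^n-q)}>\frac1{q-1}.$$
Let $U$ be a plane and $h$ a possible value of $y|_U$. If $U\cap hU=0$, then $n\ge4$, and $h$ has $(q^n-q^2)(q^n-q^3)$ equally likely images under the pointwise stabilizer of $U$. Otherwise there is $u\ne0$ with $u,hu\in U$. Then $y|_U=h$ prescribes the pair $(yu,y^2u)$, which is uniform on a set of size $(q^n-q)(q^n-q^2)$, because $f\ge3$. Both counts are at least $q^{2n}(1-q^{-1})(1-q^{-2})\ge q^{2n}/2$. So $x|_U=y|_U$ has probability at most $2q^{-2n}$, and
$$\mathbb E(\nu_2)\le\frac2{(q^2-1)(q^2-q)}.$$
The quantity $\nu_1-(q+1)\nu_2$ equals $1$ if $\ker(x-y)$ is a line, and is at most $0$ otherwise. Therefore $\ker(x-y)$ is a line with probability at least
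$$\frac1{q-1}-\frac2{q(q-1)^2}\ge\frac1q.$$
This exceeds the probability that the gluing is not simple.
\end{proof}

\section{Simple representations of $A$}

We now return to a general field. If at most one $V_i$ is not scalar, then a gluing is absolutely simple exactly when one of the $V_i$ is. The following theorem covers all other families. After choosing bases of the $V_i$, we parametrize the gluings by $\GL_n(\K)^m$, with $(g_i)$ corresponding to the module on which $A_i$ acts through $g_iB_ig_i^{-1}$.

\begin{theorem}\label{thm:main}
Let $\K$ be a field with more than two elements, and let $A=A_1*\cdots*A_m$ be a free product of arbitrary $\K$-algebras. Let $V_i$ be an $n$-dimensional $A_i$-module for each $i$, and assume that at least two of the $V_i$ are not scalar.
\begin{enumerate}
\item There is an absolutely simple $A$-module whose restriction to each $A_i$ is isomorphic to $V_i$ if and only if the following all hold:
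\begin{enumerate}
\item $\sum_{i=1}^ms(V_i)\le(m-1)n$;
\item $\sum_{i=1}^mt(V_i)\le(m-1)n$;
\item the family $(V_i)$ is not exceptional.
\end{enumerate}
\item If there is a simple $A$-module with these restrictions, then {\rm(a)} and {\rm(b)} hold.
\item If {\rm(a)--(c)} hold and $\K$ is infinite, then the absolutely simple gluings form a Zariski-dense open subset of $\GL_n(\K)^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) and the necessity in (1) are Proposition \ref{prop:nec}. Assume (a)--(c). Deleting a scalar $V_i$ changes neither these conditions nor the image of $A$, so we may assume that no $V_i$ is scalar.

If $\K$ is algebraically closed, then every $B_i$ contains a nontrivial idempotent or a nonzero element of square zero. So Proposition \ref{prop:quad} applies.

If $\K$ is any infinite field, then the modules $V_i\otimes\Kb$ satisfy (a)--(c), by Lemma \ref{lem:ext}. So the tuples $(g_i)\in\GL_n(\Kb)^m$ for which the $g_iB_ig_i^{-1}$ generate $\Mat_n(\Kb)$ form a nonempty set. This set is open, and $\GL_n(\K)^m$ is dense in the irreducible variety $\GL_n(\Kb)^m$. This proves (1) and (3) for infinite fields.

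Finally, let $\K$ be finite. If two of the $B_i$ contain $2$-dimensional subalgebras, then Proposition \ref{prop:quad} applies. Suppose not. A $B_i$ without such a subalgebra has no nontrivial idempotents or nilpotent elements. So it is a field, necessarily of odd degree. We may thus assume that $B_2$ is a field of odd degree at least $3$. If another $B_i$ is a field, then by Proposition \ref{prop:twofields} suitable conjugates of these two already generate $\Mat_n(\K)$. Otherwise $m=2$, and Proposition \ref{prop:onefield} applies.
\end{proof}

\begin{remark}
Let $\K$ be algebraically closed and the $A_i$ semisimple. Suppose that the $j$-th simple $A_i$-module has dimension $w_{ij}$ and occurs $d_{ij}$ times in $V_i$. Then $s(V_i)=t(V_i)=\max_jd_{ij}/w_{ij}$. The exceptional families satisfying (a) correspond to the divisible special isotropic dimension vectors of \cite{BDGPWX}. We thus recover the criterion for simple modules in \cite[Theorem 5.1]{BDGPWX}.
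\end{remark}

\begin{example}\label{ex:two}
Let $m=2$ and $n\ge3$. For $i=1,2$, let $W_i\subset V_i$ be a subspace of dimension $a_i$, with $0<a_i<n$. Let $A_i$ be spanned by $1$ and the endomorphisms that vanish on $W_i$ and have image in $W_i$. Then $s(V_i)=a_i$ and $t(V_i)=n-a_i$. Condition (a) reads $a_1+a_2\le n$, and (b) reads $a_1+a_2\ge n$. If $a_1+a_2\neq n$, then no gluing is even semisimple, because $V_1$ is indecomposable. For semisimple factors, by contrast, a general module is semisimple \cite[Section 6]{BDGPWX}.
\end{example}

\begin{example}\label{ex:heis}
For $n\ge3$, let $B\subset\Mat_n(\K)$ be spanned by $1$ and the matrix units $E_{1j}$ with $j>1$ and $E_{jn}$ with $j<n$. The natural module has $s=t=1$, so two conjugates of $B$ generate $\Mat_n(\K)$ when $\K\ne\F_2$. However, each element of $B$ is a scalar plus a matrix of rank at most $2$. So any set of fewer than $n/2$ elements, taken from any conjugates of $B$, has a common eigenvector.
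\end{example}

\begin{example}\label{ex:F2}
Let $\K=\F_2$ and $n\ge2$. Let $B_2$ be the algebra of diagonal matrices. Let $B_1=\K[x]$, where $x$ has rank one and $\tr x=n+1$ in $\F_2$. Both are split semisimple when $n$ is even. We have $s(V_1)=t(V_1)=n-1$ and $s(V_2)=t(V_2)=1$, so (a)--(c) hold. In a gluing, write $x=v\phi$ for a column $v$ and a row $\phi$, in a basis where $B_2$ is diagonal. Then $B_2v$ is a nonzero submodule. If the gluing were simple, all entries of $v$, and dually of $\phi$, would equal $1$, and so $\tr x=n$. Hence there is no simple gluing, and the hypothesis on $\K$ in Theorem \ref{thm:main} cannot be dropped.
\end{example}

\section{Number of parameters}

The parameter count of \cite[Section 8]{BDGPWX} extends to arbitrary factors as follows.

\begin{corollary}
In Theorem \ref{thm:main}, let $\K$ be algebraically closed and assume {\rm(a)--(c)}. Then the isomorphism classes of simple gluings depend on
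$$1+(m-1)n^2-\sum_{i=1}^m\dim\End_{A_i}(V_i)$$
parameters.
\end{corollary}

\begin{proof}
The $A_i$-module structures on $\K^n$ isomorphic to $V_i$ form a $\GL_n(\K)$-orbit of dimension $n^2-\dim\End_{A_i}(V_i)$. By Theorem \ref{thm:main}, the simple gluings form a dense open subset of the product of these orbits. Their isomorphism classes are the diagonal $\GL_n(\K)$-orbits in this subset, each of dimension $n^2-1$.
\end{proof}

\section{Free products of groups}

For groups $G_1,\dots,G_m$, the group algebra of $G=G_1*\cdots*G_m$ is $\K G_1*\cdots*\K G_m$. So, for $\K\neq\F_2$, Theorem \ref{thm:main} decides which families of finite dimensional representations of the $G_i$ come from an absolutely irreducible representation of $G$ over $\K$. The groups may be infinite, the characteristic may divide their orders, and $\K$ need not be a splitting field.

For cyclic groups the criterion involves only eigenspaces. We state it for arbitrary matrices. It extends \cite[Section 9]{BDGPWX}, as well as the irreducibility statement contained in \cite[Theorem 1.1]{Ge}.

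\begin{theorem}
Let $\K\neq\F_2$ and $m\ge2$. Let $x_1,\dots,x_m\in\Mat_n(\K)$ be nonscalar, and let $d_i$ be the dimension of the largest eigenspace of $x_i$ over $\Kb$. Then some $\GL_n(\K)$-conjugates of $x_1,\dots,x_m$ generate $\Mat_n(\K)$ if and only if both of the following hold:
\begin{enumerate}
\item $d_1+\cdots+d_m\le(m-1)n$;
\item if $m=2$ and $n>2$, then $x_1$ and $x_2$ do not both have quadratic minimal polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
For the $\K[x_i]$-module $\K^n$, both $s$ and $t$ equal the number of nonconstant invariant factors of $x_i$, which is $d_i$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
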